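\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Decay of radiation behind smooth solitary waves]
{Decay of radiation behind smooth solitary waves for the $b$-family of Camassa-Holm equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the radiation left behind by a perturbed smooth solitary wave of the $b$-family of Camassa-Holm equations on a background $k>0$. For every $b>1$ and every closed subcone of $kt<x<(b+1)kt$, the region in which the long dispersive waves travel, we prove that the solution converges uniformly to the background there as $t\to+\infty$. The perturbation only has to be small in the space in which orbital stability is known. Neither spatial localization nor integrability is used. The proof rests on a quartic Morawetz estimate, whose sign is decided by an explicit polynomial.
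\end{abstract}
\maketitle

\section{Introduction}

We consider the $b$-family of Camassa-Holm equations ($b$-CH equation)
\begin{equation}\label{CH}
u_t-u_{txx}+(b+1)uu_x=bu_xu_{xx}+uu_{xxx},
\end{equation}
a model of unidirectional waves on shallow water \cite{DHH,HS}. It is integrable for $b=2$ (the Camassa-Holm equation \cite{CH}) and for $b=3$ (the Degasperis-Procesi equation \cite{DP}), and no inverse scattering theory is available for other $b$. The momentum density $m=u-u_{xx}$ satisfies
\begin{equation}\label{m}
m_t+um_x+bmu_x=0.
\end{equation}
We work on a background $k>0$, in the space $X_k=\{m:\ m-k\in H^1(\mathbb R),\ m>0\}$.

For $b>1$ there is a smooth solitary wave $m=\mu(x-ct)$ of every speed $c>(b+1)k$. Its orbital stability was proved by Constantin and Strauss \cite{CS} for $b=2$ and by Li, Liu and Wu \cite{LLW} for $b=3$. Lafortune and Pelinovsky \cite{LP} reduced the general case to a monotonicity condition, which Long and Liu \cite{LL} proved for all $b>1$.

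Orbital stability says that a perturbation stays small. It leaves open whether the perturbation disperses. Linear waves of wave number $\xi$ on the background $k$ have the group velocity
\[
V(\xi)=k+bk\,\frac{1-\xi^2}{(1+\xi^2)^2}\in\Big[k-\frac{bk}{8},\,(b+1)k\Big],
\]
so the radiation falls behind the solitary wave. The long waves $0<|\xi|<1$, for which the model is designed, fill the cone $kt<x<(b+1)kt$.

The known asymptotic results in energy spaces concern regions which the radiation has left. For $b=2$, Chen, Lan, Liu and Wang \cite{CLLW} proved convergence to a soliton to the right of the linear waves. For $b=3$, Deng, Johnson and Lafortune \cite{DJL} proved linear asymptotic stability in exponentially weighted spaces. The same restriction appears for the BBM equation and its generalizations \cite{CDM,KM}. For $k=0$, where \eqref{CH} has no linear waves, see \cite{Molinet} for rigidity of peakons and \cite{ACKM,Hong} for local decay.

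Inside the dispersive region, the Riemann-Hilbert method gives precise asymptotics for $b=2,3$ and rapidly decaying perturbations \cite{BKST,BS}. Methods that do not use integrability usually need a nonlinearity which is at least cubic. Examples are the work of Germain, Pusateri and Rousset \cite{GPR} on localized perturbations of mKdV solitons, and that of Ifrim and Tataru \cite{IT1,IT3} on non-localized solutions of defocusing Schr\"odinger flows with phase rotation symmetry. Equation \eqref{CH} is real and quadratic. To our knowledge, no decay inside its dispersive region has been proved for any $b\ne2,3$.

The purpose of this article is to prove such decay for all $b>1$, for the same class of perturbations as in \cite{LP,LL}. For $k<a<(b+1)k$, let $\xi(a)\in(0,1)$ be the solution of $V(\xi)=a$. Our main result is the following.

\begin{theorem}\label{th1}
Let $b>1$, $c>0$, $k\in(0,\frac{c}{b+1})$ and $k<c_1<c_2<(b+1)k$. There exists $\delta>0$ such that, for every $m_0\in X_k$ with $\|m_0-\mu\|_{H^1}<\delta$, the solution of \eqref{m} with initial datum $m_0$ satisfies
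\begin{equation}\label{dec}
\lim_{t\to+\infty}\ \sup_{c_1t\le x\le c_2t}\big(|u-k|+|u_x|+|u_{xx}|\big)=0
\end{equation}
and
\begin{equation}\label{mor}
\int_1^\infty\int_{c_1t}^{c_2t}\Big(|m-k|^4+\big|u_{xx}+\xi(x/t)^2(u-k)\big|^2\Big)\,dx\,\frac{dt}{t}<\infty .
\end{equation}
Moreover, for every positive function $\Lambda(T)=o(T)$,
\begin{equation}\label{edge}
\lim_{T\to+\infty}\frac1T\int_T^{2T}\int_{|x-kt|\le\Lambda(T)}|m-k|^4\,dx\,dt=0 .
\end{equation}
\end{theorem}

The limit \eqref{dec} is taken along all times. Estimate \eqref{mor} says that the radiation sorts itself by group velocity, as linear waves do. The solitary wave enters only through its orbital stability, and Theorem \ref{th1} follows from a statement about solutions of arbitrary energy.

\begin{theorem}\label{th2}
Let $b>1$, $k>0$ and $k<a_1<a_2<(b+1)k$. There exists $\varepsilon_0>0$ such that the following holds for every solution $m\in C^0([0,\infty),X_k)$ of \eqref{m}.
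\begin{itemize}
\item[(i)] If $|m-k|\le\varepsilon_0$ for $a_1t\le x\le a_2t$ and all large $t$, then \eqref{dec} and \eqref{mor} hold whenever $a_1<c_1<c_2<a_2$.
\item[(ii)] If, for some $a>0$, $|m-k|\le\varepsilon_0$ for $|x-kt|\le at$ and all large $t$, then \eqref{edge} holds.
\end{itemize}
\end{theorem}

In particular, \eqref{CH} has no small breathers, of any period, moving at a given speed in $[k,(b+1)k)$. These theorems are not a description on the whole line. The constants $\delta$ and $\varepsilon_0$ depend on the cone, and we prove nothing at the speed $(b+1)k$ or at the speeds in $[k-\frac{bk}8,k)$. Remark \ref{re} indicates why the latter range should be different.

The proof compares the fluxes of two positive conserved densities through a moving line, an idea used by Tao \cite{Tao} for defocusing generalized KdV equations. For each speed, one combination of the fluxes has a nonnegative quadratic part. This part vanishes on the linear waves moving with the line, so the sign is decided at fourth order, and we find it by a normal form. Weights depending on $x/t$, as in \cite{Graf,Nakanishi}, then give \eqref{mor}. The use of corrected densities and of a defocusing sign in place of localization is in the spirit of \cite{IT1,IT3}. To pass from \eqref{mor} to \eqref{dec}, we apply the same inequality on two thin fans of lines through a point where the radiation is supposed to refocus.

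Section \ref{sect-2} recalls the orbital stability theorem and transforms the equation. Section \ref{sect-3} reduces the decay to a sign condition. This condition is checked in Section \ref{sect-4}, where both theorems are proved.

\section{Orbital stability and transformation of the $b$-CH equation}\label{sect-2}

We first state the stability result on which Theorem \ref{th1} relies.

\begin{definition}
The travelling wave $\mu(x-ct)$ is orbitally stable in $X_k$ if, given $\varepsilon>0$, there is $\delta>0$ such that each $m_0\in X_k$ with $\|m_0-\mu\|_{H^1}<\delta$ generates a unique solution $m\in C^0(\mathbb R,X_k)$ of \eqref{m}, and
\[
\inf_{x_0\in\mathbb R}\|m(t,\cdot)-\mu(\cdot-x_0)\|_{H^1}<\varepsilon\quad\text{for all }t\in\mathbb R .
\]
\end{definition}

\begin{lemma}\label{le1}{\rm(see \cite{LP,LL})}
Let $b>1$, $c>0$ and $k\in(0,\frac c{b+1})$. Then \eqref{m} has a smooth solitary wave $\mu(x-ct)$, unique up to translation, with $\mu\in X_k$ and $\mu\not\equiv k$. It is orbitally stable in $X_k$.
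\end{lemma}

Now let $m\in C^0([0,\infty),X_k)$ be any solution of \eqref{m}. Put $\alpha=1/b\in(0,1)$ and
\[
u(t,x)=k+k\,v(bkt,x-kt),\qquad m(t,x)=k+k\,n(bkt,x-kt).
\]
Calling the new independent variables $t,x$ again, we obtain
\begin{equation}\label{n}
n_t+\alpha vn_x+(1+n)v_x=0,\qquad n=v-v_{xx}.
\end{equation}
The cone $kt<x<(b+1)kt$ becomes $0<x<t$. Denote
\[
q=v_x,\qquad \ell=\log(1+n),\qquad r=e^{-\alpha\ell},\qquad g=\frac{1-r}{\alpha},\qquad A=|v|+|q|+|n|.
\]

We use the reciprocal transformation (see \cite{DHH}). Let $x(t,y)$ solve $x_t=\alpha v(t,x)$, where $x(0,\cdot)$ is the inverse of $x\mapsto\int_0^x r(0,x')^{-1}dx'$. Along these curves $\ell_t=-q$ and $(x_y)_t=\alpha qx_y$. Hence $x_y=r$ for all $t$. From now on functions are regarded as functions of $(t,y)$, the derivative $\partial_t$ is taken at fixed $y$, and $\partial_x$ means $r^{-1}\partial_y$. Then $\ell\in C^1([0,\infty),H^1(\mathbb R))$ and
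\begin{equation}\label{lag}
\ell_t=-q,\qquad v_y=rq,\qquad \ell_{yt}=-q_y=r(n-v),\qquad g_t=-v_y .
\end{equation}
We introduce two nonnegative densities and their fluxes:
\begin{align*}
\rho_1&=\int_0^\ell(e^{\lambda}-1)e^{-\alpha\lambda}\,d\lambda,& j_1&=\tfrac12(v^2-q^2),\\
\rho_2&=\tfrac12(\ell_y^2+g^2),& j_2&=gv-\rho_1 .
\end{align*}
The integrals of $\rho_1,\rho_2$ are combinations of the conserved quantities in \cite{DHH,LP}.

\begin{lemma}\label{le2}
We have $\partial_t\rho_i+\partial_yj_i=0$ for $i=1,2$. There is a constant $C$, depending on the solution, such that for all $t\ge0$ and $y\in\mathbb R$,
\begin{gather}
|\ell|+A\le C,\qquad \int_{\mathbb R}\big(A^2+n_x^2+\rho_1+\rho_2\big)\,dy\le C,\label{bd}\\
|x(t,y)-y|\le C\big(\sqrt t+\sqrt{|y|}\big).\label{xy}
\end{gather}
Moreover, $A$ is H\"older continuous in $y$ uniformly in $t$, and $n$ is uniformly continuous in $(t,y)$.
\end{lemma}

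\begin{proof}
By \eqref{lag}, $\partial_t\rho_1=-nrq=-\partial_yj_1$ and
\[
\partial_t\rho_2=\ell_yr(n-v)-gv_y=\partial_y(\rho_1-gv).
\]
So $\int\rho_2\,dy$ is constant. Since $|g\ell_y|\le\rho_2$ and $|g|$ is at least a constant times $\min(|\ell|,1)$, the function $\ell$ is bounded in $L^\infty$, and then in $H^1$. Hence $n$ is bounded in $H^1(dx)$ and $v$ in $H^3(dx)$. This gives \eqref{bd} and, together with $\ell_t=-q$, the continuity statements.

The function $\theta=(y-x)/\alpha$ satisfies
\begin{equation}\label{theta}
\theta_y=g,\qquad\theta_t=-v,\qquad\theta(0,0)=0.
\end{equation}
Thus $|\theta(t,y)-\theta(t,y')|\le C|y-y'|^{1/2}$. Also, the mean of $|\theta(t,y')-\theta(0,y')|$ over $y'\in[0,t]$ is at most $C\sqrt t$, because $v$ is bounded in $L^2$. These two facts give \eqref{xy}.
\end{proof}

By \eqref{xy}, cones in $x$ and cones in $y$ agree up to an arbitrarily small change of aperture for large $t$.

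For a speed $\sigma\in[0,1)$, define smooth functions $s=s(\sigma)\in(0,1]$ and $N=N(\sigma)$ by
\[
\sigma=\frac{1-s}{(1+s)^2},\qquad N=1+s .
\]
Thus $\sqrt s$ is the wave number with group velocity $\sigma$. The flux of $N\rho_1-\rho_2$ through a line of speed $\sigma$ is
\[
J_\sigma=N(j_1-\sigma\rho_1)-(j_2-\sigma\rho_2)=\frac N2(v^2-q^2)-gv+\frac{2s}{N}\rho_1+\sigma\rho_2 .
\]
We add a time derivative to it. Let $G(\eta)=\eta-\arctan\eta$, let $\beta=\beta(\sigma)$ be a smooth function on $(0,1)$ to be chosen, and set
\begin{equation}\label{I}
I_\sigma=r^{-1}\big(J_\sigma+\beta\,\partial_tG(\ell_y)\big)=r^{-1}J_\sigma+\beta(n-v)\frac{\ell_y^2}{1+\ell_y^2}.
\end{equation}
Since $\ell_y=(1+n)^{-1-\alpha}n_x$, this is a function of $(v,q,n,n_x)$. It is even under $(q,n_x)\mapsto(-q,-n_x)$, and its Taylor expansion begins with
\[
I^{(2)}_\sigma=\frac N2(v^2-q^2)-nv+\frac sNn^2+\frac\sigma2(n^2+n_x^2).
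\]
Denote
\[
z=n-Nv=-(v_{xx}+sv),\qquad z'=n_x-Nq,\qquad D_\sigma=z^2+z'^2+A^4 .
\]
In algebraic identities $\partial_x$ acts at fixed $\sigma$, so that $\partial_xv=q$, $\partial_xq=-sv-z$ and $\partial_xz=z'$. Substituting $n=Nv+z$ and $n_x=Nq+z'$, and using $\sigma N^2=1-s$, we find
\begin{equation}\label{quad}
I^{(2)}_\sigma+\partial_xF_2=\frac{3+s}{2N^2}\,z^2+\frac\sigma2\,z'^2,\qquad F_2=svq-\sigma Nqz .
\end{equation}

\section{Preparations and a criterion for decay}\label{sect-3}

The right side of \eqref{quad} vanishes for $v=\cos\sqrt s\,x$. To go further we use the periodic test functions
\begin{equation}\label{test}
v=\lambda\cos\sqrt s\,x+\lambda^2\big(v_0+v_2\cos2\sqrt s\,x\big),\qquad q=v_x,\qquad n=v-v_{xx}.
\end{equation}
The mean of $I_\sigma$ over a period in $x$ is $\lambda^4K_\sigma(v_0,v_2)+O(\lambda^5)$. Here $K_\sigma$ is a quadratic polynomial, whose quadratic part is positive definite by \eqref{quad}. Throughout this section we assume:
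\begin{itemize}
\item[(H)] the function $\beta$ is chosen so that $\min_{\mathbb R^2}K_\sigma>0$ for every $\sigma\in(0,1)$.
\end{itemize}
The first lemma turns this condition into a pointwise inequality.

\begin{lemma}\label{le3}
Let $S\subset(0,1)$ be a compact interval. There are $\varepsilon_1,\gamma>0$ and a polynomial $F_\sigma(v,q,n)=F_2+O(A^3)$, with coefficients smooth in $\sigma$, such that
\[
I_\sigma+\partial_xF_\sigma\ge\gamma D_\sigma\qquad\text{whenever }\sigma\in S\text{ and }A\le\varepsilon_1 .
\]
No bound on $n_x$ is required.
\end{lemma}

\begin{proof}
Let $(v_0^*,v_2^*)$ be the minimum point of $K_\sigma$; it is smooth in $\sigma$. Put
\[
R^2=v^2+\frac{q^2}s,\qquad Z=-sv_0^*R^2+3sv_2^*\Big(v^2-\frac{q^2}s\Big),\qquad \zeta=z-Z,\qquad\zeta'=\partial_x\zeta .
\]
We use $(v,q,\zeta,\zeta')$ as coordinates in place of $(v,q,n,n_x)$. For small $A$, the quantity $D_\sigma$ is comparable with $\zeta^2+\zeta'^2+R^4$. Give $v,q$ the weight $1$ and $\zeta,\zeta'$ the weight $2$. For a polynomial $f(v,q)$,
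\[
\partial_xf=\mathcal Lf-(Z+\zeta)f_q,\qquad\mathcal L=q\partial_v-sv\partial_q .
\]
The operator $\mathcal L$ generates the rotation of the ellipses $R=\mathrm{const}$. So it is invertible on cubic forms, and its range on quartic forms has the complement $\mathbb R R^4$. It also reverses parity in $q$.

Let $\tilde I$ be obtained from \eqref{I} on replacing $\ell_y^2/(1+\ell_y^2)$ by $\ell_y^2$. Since $|\ell_y|\le C(A+|z'|)$,
\begin{equation}\label{tilde}
|I_\sigma-\tilde I|\le CA\min(\ell_y^2,\ell_y^4)\le CAD_\sigma .
\end{equation}
By \eqref{quad}, the expansion of $\tilde I+\partial_xF_2$ by weight starts with a cubic form in $(v,q)$, even in $q$. We cancel it by adding $\partial_xF_3$, where $F_3(v,q)$ is a cubic form, odd in $q$. The part of weight $4$ is then
\[
\frac{3+s}{2N^2}\zeta^2+\frac\sigma2\zeta'^2+\zeta P_2+\zeta'\tilde P_2+P_4 .
\]
Here $P_2,\tilde P_2,P_4$ are forms in $(v,q)$ of degrees $2,2,4$, with $P_2$ even and $\tilde P_2$ odd in $q$. Choose a quartic form $F_4$ and a number $\kappa$ with $P_4+\mathcal LF_4=\kappa R^4$, and set
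\[
F_\sigma=F_2+F_3-\zeta\tilde P_2+F_4,\qquad P=P_2-\mathcal L\tilde P_2 .
\]
All these choices can be made smoothly in $\sigma$, and
\begin{equation}\label{nf}
\tilde I+\partial_xF_\sigma=\frac{3+s}{2N^2}\zeta^2+\frac\sigma2\zeta'^2+\zeta P+\kappa R^4+\mathcal E,
\end{equation}
where $\mathcal E$ contains only terms of weight at least $5$. The left side is a polynomial of degree two in $\zeta'$, with coefficients smooth in $(v,q,\zeta)$. Taylor's formula for these coefficients gives
\begin{equation}\label{rem}
|\mathcal E|\le C\big(R^5+R^3(|\zeta|+|\zeta'|)+A(\zeta^2+\zeta'^2)\big)\le CAD_\sigma .
\end{equation}

To identify $P$ and $\kappa$, we average \eqref{nf} along \eqref{test}, where
\[
\zeta=\lambda^2\big(-s(v_0-v_0^*)+3s(v_2-v_2^*)\cos2\sqrt s\,x\big)+O(\lambda^3).
\]
As $P$ is even in $q$, we can write $P=p_0R^2+p_2(v^2-q^2/s)$. We obtain
\[
K_\sigma(v_0,v_2)=\kappa-sp_0(v_0-v_0^*)+\tfrac32sp_2(v_2-v_2^*)+O\big(|v_0-v_0^*|^2+|v_2-v_2^*|^2\big).
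\]
Hence $p_0=p_2=0$ and $\kappa=\min K_\sigma>0$. The lemma now follows from \eqref{tilde}--\eqref{rem}.
\end{proof}

Next we average over a fan of lines. Fix an even $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$, $\chi=1$ on $[-\frac14,\frac14]$ and $\int\chi^4=1$. A \textit{fan} with vertex $(t_*,y_*)$, central speed $\sigma_*$ and aperture $h$ is the family of lines $y=y_*+\nu(t-t_*)$, $|\nu-\sigma_*|\le h$. For $t\ne t_*$, denote
\[
\sigma=\sigma(t,y)=\frac{y-y_*}{t-t_*},\qquad L=h|t-t_*|,\qquad\omega(t,y)=\frac1L\,\chi^4\Big(\frac{\sigma-\sigma_*}h\Big),
\]
and define
\begin{equation}\label{M}
\begin{split}
M(t)={}&\int\frac1h\chi^4\Big(\frac{\nu-\sigma_*}h\Big)\int_{y_*+\nu(t-t_*)}^\infty\big(N(\nu)\rho_1-\rho_2\big)\,dy\,d\nu\\
&+\int\omega\,\beta(\sigma)\,G(\ell_y)\,dy .
\end{split}
\end{equation}
We have $|G(\eta)|\le\min(\eta^2,|\eta|^3)$. By \eqref{bd}, $M$ is therefore bounded for $L\ge1$.

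\begin{lemma}\label{le4}
Let $S$ and $\varepsilon_1$ be as in Lemma \ref{le3}, and let $[\sigma_*-h,\sigma_*+h]\subset S$. At every time, before or after $t_*$, at which $L\ge1$ and $A\le\varepsilon_1$ on the support of $\omega$, we have
\[
M'(t)\ge\gamma_1\int\omega D_\sigma\,dy-\frac C{L^4}.
\]
The constants $\gamma_1,C>0$ do not depend on the fan.
\end{lemma}

\begin{proof}
By Lemma \ref{le2}, the time derivative of the inner integral in \eqref{M} is $J_\nu$, evaluated on the line of speed $\nu$. Changing the variable from $\nu$ to $y$, we get
\[
M'(t)=\int\omega rI_\sigma\,dy+\int\partial_t(\omega\beta)\,G(\ell_y)\,dy .
\]
We write $\chi$ for $\chi((\sigma-\sigma_*)/h)$. For every smooth function $f(\sigma)$,
\begin{equation}\label{om}
|\partial_t(\omega f)|+|\partial_y(\omega f)|\le C\chi^3L^{-2},\qquad|\partial_y^2(\omega f)|\le C\chi^2L^{-3}.
\end{equation}
Since $r$ is bounded below and $|G(\ell_y)|\le C(A^3+z'^2)$, Lemma \ref{le3} gives
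\[
M'(t)\ge2\gamma_1\int\omega D_\sigma\,dy-\int\omega r\,\partial_xF_\sigma\,dy-\frac C{L^2}\int\chi^3(A^3+z'^2)\,dy .
\]

Here $r\partial_xF_\sigma$ is a sum of terms $f(\sigma)\partial_yW$, where $W$ is a monomial in $(v,q,n)$. We integrate each term by parts. The monomials of degree at least three contribute at most $CL^{-2}\int\chi^3A^3dy$. The quadratic monomials are
\[
vq=\tfrac12\partial_y(v^2)+O(A^3),\qquad nq=\tfrac N2\partial_y(v^2)+O(A|z|+A^3),
\]
and we integrate the terms with $\partial_y(v^2)$ by parts once more. By \eqref{om},
\[
M'(t)\ge2\gamma_1\int\omega D_\sigma\,dy-C\int\Big(\frac{\chi^2A^2}{L^3}+\frac{\chi^3(A|z|+A^3+z'^2)}{L^2}\Big)dy .
\]
For any $\epsilon>0$, Young's inequality bounds the last integrand by
\[
\epsilon\,\frac{\chi^4}{L}\big(z^2+z'^2+A^4\big)+C_\epsilon\frac{1+z'^2}{L^5}.
\]
The support of $\omega$ has length at most $2L$, and $\int z'^2dy\le C$ there by \eqref{bd}. Taking $\epsilon$ small proves the lemma.
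\end{proof}

We can now prove the decay criterion.

\begin{lemma}\label{le5}
Let $\varepsilon_1$ be given by Lemma \ref{le3} for $[\sigma_1,\sigma_2]\subset(0,1)$. Suppose that, for each compact interval $S\subset(\sigma_1,\sigma_2)$, we have $A\le\varepsilon_1$ for $y\in tS$ and all large $t$. Then for each such $S$,
\begin{equation}\label{mory}
\int_1^\infty\int_{tS}D_{y/t}\,dy\,\frac{dt}t<\infty
\end{equation}
and
\begin{equation}\label{decy}
\lim_{t\to+\infty}\ \sup_{y\in tS}|n(t,y)|=0 .
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. Fans from the origin.} Take a fan with vertex $(0,0)$ whose speeds lie in $(\sigma_1,\sigma_2)$. Then $L=ht$, so $L^{-4}$ is integrable at infinity, and $M$ is bounded. By Lemma \ref{le4}, $M(t)$ has a limit as $t\to+\infty$ and $\int^\infty\!\int\omega D_{y/t}\,dy\,dt<\infty$. Covering $S$ by finitely many intervals $|\sigma-\sigma_*|\le h/4$ gives \eqref{mory}.

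\smallskip
\textit{Step 2. Good times.} Suppose that \eqref{decy} fails. Then there are $t_i\to+\infty$ and $y_i$ such that $\inf_i|n(t_i,y_i)|>0$ and $\nu_i=y_i/t_i\to\nu_\infty\in(\sigma_1,\sigma_2)$. We may enlarge $S$ so that $\nu_\infty$ is an interior point of it. By uniform continuity of $n$, there is $\eta_0>0$ with
\begin{equation}\label{bub}
\int_{t_i}^{t_i+1}\int_{y_i-1}^{y_i+1}n^4\,dy\,dt\ge\eta_0\qquad\text{for all }i .
\end{equation}
By \eqref{mory}, we can choose $t_i^-\in[\frac13t_i,\frac12t_i]$ and $t_i^+\in[2t_i,3t_i]$ so that $\int_{tS}D_{y/t}\,dy\to0$ along $t=t_i^\pm$. We claim that, along these times and uniformly over all intervals $Y\subset tS$,
\begin{equation}\label{eq}
\int_Y\big(N(y/t)\rho_1-\rho_2\big)\,dy\to0 .
\end{equation}
Indeed, with $N=N(y/t)$ and $D=D_{y/t}$,
\begin{align*}
2(N\rho_1-\rho_2)&=sn^2-n_x^2+O(A^3+An_x^2)\\
&=N^2(sv^2-q^2)+O(A\sqrt D+D)=-N^2\partial_y(vq)+O(A\sqrt D+D).
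\end{align*}
The integral of the error tends to zero by \eqref{bd} and the Cauchy-Schwarz inequality. After an integration by parts, the integral of the main term is at most $C\sup_{tS}A^2+C/t$ in absolute value. This tends to zero, since $\int_{tS}A^4dy\to0$ and $A$ is uniformly H\"older continuous. So \eqref{eq} holds.

\smallskip
\textit{Step 3. Two thin fans.} Fix a large number $L_0$, and put
\[
h=L_0^{-3/2},\qquad\tau_0=L_0/h .
\]
Below, $C$ is independent of $L_0$, and $o(1)$ refers to $i\to\infty$ with $L_0$ fixed. We use three functionals \eqref{M}, all with aperture $h$:
\begin{itemize}
\item $M^0$ has vertex $(0,0)$ and central speed $\nu_\infty$;
\item $M_i^+$ has vertex $(t_i-\tau_0,\,y_i-\nu_i\tau_0)$ and central speed $\nu_i$, and is used on $[t_i,t_i^+]$;
\item $M_i^-$ has vertex $(t_i+\tau_0,\,y_i+\nu_i\tau_0)$ and central speed $\nu_i$, and is used on $[t_i^-,t_i]$.
\end{itemize}
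For $M_i^\pm$ we have $L=L_0+h|t-t_i|$. For large $i$, each line of the three fans has speed within $2h$ of $\nu_i$, and it lies in $|y/t-\nu_i|\le3h$ for $t_i^-\le t\le t_i^+$. This region is contained in $tS$ if $L_0$ is large.

Compare the inner integral in \eqref{M}, for any of these lines, with
\[
\int_{\nu_it}^\infty\big(N(\nu_i)\rho_1-\rho_2\big)\,dy .
\]
Changing the argument of $N$ by $O(h)$ costs at most $Ch$, by \eqref{bd}. So the two differ by at most $Ch$ plus an integral of the form \eqref{eq}. Hence $|M_i^\pm(t_i^\pm)-M^0(t_i^\pm)|\le Ch+o(1)$, the terms with $G$ being $O(1/L)=o(1)$ at these times. Since $M^0(t)$ has a limit,
\begin{equation}\label{ends}
M_i^+(t_i^+)-M_i^-(t_i^-)\le Ch+o(1).
\end{equation}

At time $t_i$, the point $y_i+L_0\vartheta$, $|\vartheta|\le1$, lies on the line of speed $\nu_i\pm h\vartheta$ in the fan of $M_i^\pm$. As $\chi$ is even, the two functionals differ at this time only in the arguments of $N$ and $\beta$. Therefore
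\begin{equation}\label{mid}
|M_i^+(t_i)-M_i^-(t_i)|\le Ch .
\end{equation}

We integrate Lemma \ref{le4} for $M_i^-$ over $[t_i^-,t_i]$ and for $M_i^+$ over $[t_i,t_i^+]$, and add. On the rectangle in \eqref{bub}, the weight $\omega$ of $M_i^+$ is at least $1/(2L_0)$. Using \eqref{ends} and \eqref{mid}, and letting $i\to\infty$, we obtain
\[
\frac{\gamma_1\eta_0}{2L_0}\le Ch+C\int_0^\infty\frac{d\tau}{(L_0+h\tau)^4}\le C\Big(h+\frac1{hL_0^3}\Big)=\frac{2C}{L_0^{3/2}} .
\]
This is false for large $L_0$, which proves \eqref{decy}.
\end{proof}

\section{The proof of the main results}\label{sect-4}

\begin{proof}[Proof of Theorem \ref{th2}]
\

$\bullet$ We begin by verifying (H).

The definitions in Section \ref{sect-2} give $r^{-1}=(1+n)^\alpha$ and
\begin{align*}
r^{-1}g&=n+\tfrac{\alpha-1}2n^2+\tfrac{(\alpha-1)(\alpha-2)}6n^3+O(n^4),\\
r^{-1}\rho_1&=\frac{n-r^{-1}g}{1-\alpha}=\tfrac12n^2+\tfrac{\alpha-2}6n^3+\tfrac{(\alpha-2)(\alpha-3)}{24}n^4+O(n^5),\\
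2r^{-1}\rho_2&=(1+n)^{-2-\alpha}n_x^2+n^2-n^3+\tfrac{11+\alpha^2}{12}n^4+O(n^5).
\end{align*}
Along \eqref{test},
\[
n=\lambda N\cos\sqrt s\,x+\lambda^2\big(v_0+(1+4s)v_2\cos2\sqrt s\,x\big).
\]
By \eqref{quad}, the quadratic part of $I_\sigma$ contributes
\[
\frac{s^2(3+s)}{2N^2}v_0^2+\frac{9s^2(3+5s-4s^2)}{4N^2}v_2^2
\]
to $K_\sigma$. The cubic and quartic terms are as follows.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c}
\text{term}&\text{coefficient in }I_\sigma&\text{coefficient of $\lambda^4$ in its mean}\\\hline
n(v^2-q^2)&\frac{\alpha N}2&\frac{3+s}2v_0+\frac{3N}4v_2\\
vn^2&\frac{1-\alpha}2&\frac{N(3+s)}2v_0+\frac{3N(1+3s)}4v_2\\
n^3&\frac{s(\alpha-2)}{3N}-\frac\sigma2&\frac{3N^2}2v_0+\frac{3N^2(1+4s)}4v_2\\
nn_x^2&-\frac{\sigma(2+\alpha)}2&\frac{sN^2}2v_0+\frac{3sN^2(1+4s)}4v_2\\
(n-v)n_x^2&\beta&3s^3Nv_2\\\hline
n^2(v^2-q^2)&\frac{N\alpha(\alpha-1)}4&\frac{N^2(3-s)}8\\
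vn^3&-\frac{(\alpha-1)(\alpha-2)}6&\frac{3N^3}8\\
n^4&\frac{s(\alpha-2)(\alpha-3)}{12N}+\frac{\sigma(11+\alpha^2)}{24}&\frac{3N^4}8\\
n^2n_x^2&\frac{\sigma(2+\alpha)(3+\alpha)}4&\frac{sN^4}8\\
n(n-v)n_x^2&-2(1+\alpha)\beta&\frac{s^2N^3}8
\end{array}
\]
Substitute $v_0=\frac{N^2}{4s}w_0$ and $v_2=\frac{N^2}{12s}w_2$. Adding all contributions, we get
\begin{equation}\label{K}
\begin{split}
\frac{64}{N^2}K_\sigma={}&2(3+s)w_0^2+4B_0w_0+B_1w_2^2+\tfrac23B_2w_2+B_3\\
&+16\beta s^2N(w_2-1-\alpha),
\end{split}
\end{equation}
where
\begin{align*}
B_0&=1-s+\alpha(1+3s),\\
B_1&=3+5s-4s^2,\\
B_2&=8s^2-17s-7+\alpha(20s^2-5s-7),\\
B_3&=3+5s+\alpha(6+8s-18s^2)+\alpha^2(3+3s-2s^2).
\end{align*}
Note that $3(1+\alpha)B_1+B_2=2N\big(1-2s+\alpha(1+4s)\big)$. So the choice
\[
\beta=-\frac{1-2s+\alpha(1+4s)}{12s^2}
\]
puts the minimum of \eqref{K} at $w_0=-B_0/(3+s)$, $w_2=1+\alpha$. The minimum value is
\[
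B_3+(1+\alpha)^2B_1+\tfrac23(1+\alpha)B_2-\frac{2B_0^2}{3+s}=\frac{2N\,\Gamma(s,\alpha)}{3(3+s)},
\]
where
\begin{equation}\label{Gamma}
\Gamma(s,\alpha)=(3-s+2s^2)+(6+s-11s^2)\alpha+(3+2s+11s^2)\alpha^2 .
\end{equation}
As a quadratic polynomial in $\alpha$, $\Gamma$ has a positive leading coefficient and the discriminant
\[
3s^2(11s^2+2s-93)<0,\qquad s\in(0,1].
\]
Hence $\Gamma>0$, and (H) holds.

\smallskip
$\bullet$ Next we prove (i).

Let $\sigma_l=(a_l-k)/(bk)$ for $l=1,2$, let $\varepsilon_1$ correspond to $[\sigma_1,\sigma_2]$, and take $\varepsilon_0\le k\varepsilon_1/4$. We have $v=\frac12e^{-|\cdot|}*n$ in the variable $x$, and $n$ is bounded. So on any cone, $|v|$ and $|q|$ are at most $o(1)$ plus the supremum of $|n|$ over a slightly larger cone. Together with \eqref{xy}, this shows that the hypothesis of Lemma \ref{le5} is satisfied, and also that \eqref{decy} implies \eqref{dec}.

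Finally, \eqref{mory} implies \eqref{mor}. Indeed, $s(x/t)-s(y/t)=O(t^{-1/2})$ by \eqref{xy}, and the resulting error is at most $C\int_1^\infty t^{-2}dt$.

\smallskip
$\bullet$ It remains to prove (ii).

Here $\sigma=0$, $s=1$ and $N=2$. Now \eqref{quad} does not control $z'$, so we use a different correction. By \eqref{theta} and Lemma \ref{le2},
\begin{equation}\label{dc}
\partial_t(\theta\rho_1)+\partial_y(\theta j_1)=gj_1-v\rho_1 .
\end{equation}
Put $I_0=r^{-1}\big(J_0+\frac\alpha2(gj_1-v\rho_1)\big)$. By the table, the mean of $r^{-1}(gj_1-v\rho_1)$ along \eqref{test} is $-\lambda^4\big(v_0+\frac94v_2+\frac{\alpha-3}4\big)+O(\lambda^5)$. Combining this with \eqref{K} for $s=1$ and $\beta=0$, we see that the polynomial associated with $I_0$ is
\[
K_0=\tfrac12v_0^2+\tfrac\alpha2v_0+\tfrac94v_2^2-\big(2+\tfrac\alpha8\big)v_2+\tfrac12+\tfrac\alpha8+\tfrac{\alpha^2}8 .
\]
Its minimum is $\frac1{18}+\frac{5\alpha}{72}-\frac{\alpha^2}{576}>0$. The function $I_0$ does not involve $n_x$, and $F_2=vq$. So the proof of Lemma \ref{le3} applies with $\tilde I=I_0$ and with no terms in $z'$ or $\zeta'$. It gives a polynomial $F(v,q)=O(A^2)$ such that $I_0+\partial_xF\ge\gamma A^4$ for small $A$. We decrease $\varepsilon_0$ accordingly.

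Choose $L=L(T)$ with $L/T\to0$ and $\sqrt T/L\to0$. Let $\omega(y)=L^{-1}\chi^4(y/L)$, $\psi(y)=\int_{-\infty}^y\omega$ and
\[
M(t)=\int\psi\,(2\rho_1-\rho_2)\,dy+\frac\alpha2\int\omega\theta\rho_1\,dy .
\]
For large $T$ and $T\le t\le2T$, $A$ is small and $|\theta|\le C\sqrt T$ on the support of $\omega$. Thus $|M|\le C$, and \eqref{dc} gives
\[
M'(t)=\int\omega rI_0\,dy+\frac\alpha2\int\omega_y\theta j_1\,dy\ge\gamma_1\int\omega A^4\,dy-\frac{C\sqrt T}{L^2}.
\]
It follows that
\[
\frac1T\int_T^{2T}\int_{|y|\le L/4}A^4\,dy\,dt\le C\Big(\frac LT+\frac{\sqrt T}L\Big)\to0 .
\]
Since $L$ can be taken larger than any given function which is $o(T)$, \eqref{edge} follows from \eqref{xy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We return to the original variables. Choose $k<a_1<c_1$ and $c_2<a_2<(b+1)k$, and let $\varepsilon_0$ be given by Theorem \ref{th2}. Let $0<\varepsilon<\min(\varepsilon_0,1)$. By Lemma \ref{le1}, if $\delta$ is small, the solution is global and there are points $x_0(t)$ with
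\[
\|m(t,\cdot)-\mu(\cdot-x_0(t))\|_{H^1}<\varepsilon .
\]

The map $m\mapsto(u-c)m_x+bmu_x$ is Lipschitz from bounded subsets of $X_k$ to $L^2$, and it vanishes at the translates of $\mu$. Hence $\|m_t+cm_x\|_{L^2}\le C\varepsilon$. Integrating over a time $\tau\in[0,1]$, we obtain
\[
\|\mu(\cdot-d)-\mu\|_{L^2}\le C\varepsilon,\qquad d=x_0(t+\tau)-x_0(t)-c\tau .
\]
Since $\mu-k$ is a nonzero element of $L^2$, this forces $|d|\le c-(b+1)k$ once $\varepsilon$ is small. Therefore $x_0(t)\ge(b+1)kt-C$ for $t\ge0$, and so
\[
\limsup_{t\to+\infty}\ \sup_{x\le a_2t}|m(t,x)-k|\le\varepsilon<\varepsilon_0 .
\]
Both parts of Theorem \ref{th2} apply, and the proof is complete.
\end{proof}

\begin{remark}\label{re}
This remark is formal and is not used above. Up to a nonvanishing factor, $\Gamma(\xi^2,\alpha)$ is the cubic coefficient of the nonlinear Schr\"odinger equation for the envelope of a wave packet with wave number $\xi$. The inequality $\Gamma>0$ says that the packets with $0<|\xi|\le1$ are defocusing. The dispersion changes sign at $\xi^2=3$, where $V=k-\frac{bk}8$, whereas \eqref{Gamma} gives
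\[
\Gamma(3,1/b)=\frac{18(b-2)(b-3)}{b^2}.
\]
So for every $b\ne2,3$ there are focusing packets with speeds near $k-\frac{bk}8$. One expects very long-lived envelope solitons there, and no inequality like that of Lemma \ref{le4}.
\end{remark}

\end{document}
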